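\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C^{\rm fin}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\hb}{\hat\beta}
\newcommand{\hh}{\hat h}
\newcommand{\bb}{\bar\beta}
\newcommand{\bh}{\bar h}
\newcommand{\ho}{\hat\omega}
\newcommand{\bo}{\bar\omega}
\newcommand{\que}{{\rm que}}
\newcommand{\ann}{{\rm ann}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Copolymer with pinning:\\ an elementary derivation of the variational formulas}
\author{Claude}
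\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed polymer with random monomer types, placed next to a randomly charged interface between two solvents, is either \emph{localized} or \emph{delocalized}. Den Hollander and Opoku expressed the free energy and the critical curve of this model through \emph{variational formulas} over stationary laws of sequences of words. Their derivation rests on the quenched large deviation principle for words cut from a random letter sequence. We give a short self-contained proof that uses no large deviation principle. One bound comes from the entropy inequality and Jensen's inequality, the other from glueing together independent copies of a finite-volume Gibbs measure. We also treat their alternative formula for the critical curve, which involves the tail exponent of the excursion lengths. We prove it under a condition on the excursion length distribution that we show to be necessary.

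\medskip\noindent
{\it AMS subject classifications.} 60K37, 82B44, 60F10.
\end{abstract}

\section{Introduction and main results}

\subsection{The model}

The setting is that of den Hollander and Opoku \cite{dHOp}, and we keep their notation where possible.

\step{1. Polymer configuration.} A configuration is a directed path $(k,\pi_k)_{k\in\N_0}$ in $\N_0\times\Z$, with $\pi_0=0$, that can switch halfplanes only by visiting the interface $\N_0\times\{0\}$. Under the reference law $P^*$ the excursions are i.i.d., and a fair coin decides on which side each of them lies. Their length distribution $\rho$ has infinite support and satisfies
\begin{equation}\label{tail}
\lim_{n\to\infty,\ \rho(n)>0}\frac{\log\rho(n)}{\log n}=-\alpha\quad\text{for some }\alpha\in[1,\infty).
\end{equation}
Let $\Lambda=\{n\in\N\colon P^*(\pi_n=0)>0\}$. This set is closed under addition and contains all large multiples of its greatest common divisor.

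\step{2. Disorder.} The monomer types $\ho_k$ and the charges $\bo_k$ are combined into \emph{letters} $\omega_k=(\ho_k,\bo_k)$, $k\in\N$. Under $\P$ these are i.i.d.\ with law $\nu=\hat\mu\otimes\bar\mu$ on $E=\R^2$. Both $\hat\mu$ and $\bar\mu$ have mean $0$ and variance $1$, and
\begin{equation}\label{mgf}
\hat M(t)=\log\E\big[e^{-t\ho_1}\big]<\infty,\qquad \bar M(t)=\log\E\big[e^{-t\bo_1}\big]<\infty\qquad\forall\,t\in\R.
\end{equation}
Conditions \eqref{tail} and \eqref{mgf} are in force throughout.

\step{3. Partition sum.} Put $\Delta_k=1$ or $-1$ according to whether the $k$-th edge lies above or below the interface. For $\hb,\hh,\bb\ge0$ and $\bh\in\R$, let
\begin{equation}\label{Zdef}
Z_n=E^*\Big[\exp\Big(\hb\sum_{k=1}^n(\ho_k+\hh)(\Delta_k-1)+\sum_{k=1}^n(\bb\bo_k-\bh)1_{\{\pi_k=0\}}\Big)1_{\{\pi_n=0\}}\Big].
\end{equation}
Writing $\Delta_k-1$ in place of $\Delta_k$ leaves the path measure unchanged. It lowers the free energy by $\hb\hh$, and the result is called the excess free energy.

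\subsection{Excess free energies and critical curves}

The quenched and the annealed \emph{excess free energy} are
\begin{equation}\label{gdef}
g^\que(\hb,\hh,\bb,\bh)=\lim_{n\to\infty}\frac1n\log Z_n,\qquad
g^\ann(\hb,\hh,\bb,\bh)=\lim_{n\to\infty}\frac1n\log\E[Z_n],
\end{equation}
with $n$ running through $\Lambda$. The first limit exists $\P$-a.s.\ and is constant, and $0\le g^\que\le g^\ann<\infty$. These facts are classical (see Giacomin \cite{Gi07}) and are recovered in Section~\ref{S2.3}. For $\bullet\in\{\que,\ann\}$, the polymer is called localized when $g^\bullet>0$ and delocalized when $g^\bullet=0$. Since $Z_n$ is non-increasing in $\hh$ after the signs of the excursions are summed out (see \eqref{Wdef}), the two phases are separated by the \emph{critical curve}
\begin{equation}\label{hcdef}
h_c^\bullet(\hb,\bb,\bh)=\inf\{\hh\ge0\colon g^\bullet(\hb,\hh,\bb,\bh)=0\},\qquad \inf\emptyset=\infty.
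\end{equation}

\subsection{Main results}

A \emph{word} is an element $y=(x_1,\dots,x_\ell)$ of $\widetilde E=\bigcup_{\ell\in\N}E^\ell$. Its length is $\tau(y)=\ell$, its letters are $x_k=(\hat x_k,\bar x_k)$, and its \emph{energy} is
\begin{equation}\label{Vdef}
V(y)=\bb\,\bar x_1+\log\Big(\tfrac12+\tfrac12\exp\Big[-2\hb\sum_{k=1}^{\ell}(\hat x_k+\hh)\Big]\Big).
\end{equation}
The reference law on words is $q(dx_1,\dots,dx_\ell)=\rho(\ell)\,\nu(dx_1)\cdots\nu(dx_\ell)$. For a sequence of words $Y=(Y_i)_{i\in\N}$, put $\tau_i=\tau(Y_i)$, $T_0=0$ and $T_N=\tau_1+\dots+\tau_N$. Let $X=(X_k)_{k\in\N}$ be the sequence of letters obtained by concatenating these words. The left-shifts on letters and on words are $\theta$ and $\widetilde\theta$.

For a $\widetilde\theta$-invariant law $Q$ of $Y$, let $Q_N$ be the law of $(Y_1,\dots,Y_N)$. With $h(\cdot\mid\cdot)$ denoting relative entropy, put
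\[
m_Q=E_Q[\tau_1],\qquad I^\ann(Q)=H(Q\mid q^{\otimes\N})=\lim_{N\to\infty}\frac1N\,h(Q_N\mid q^{\otimes N}).
\]
We need two sets of $\widetilde\theta$-invariant laws:
\begin{align*}
\cC&=\{Q\colon m_Q<\infty,\ I^\ann(Q)<\infty\},\\
\cR&=\Big\{Q\colon \frac1n\sum_{k=0}^{n-1}\delta_{\theta^kX}\to\nu^{\otimes\N}\text{ weakly, $Q$-a.s.}\Big\}.
\end{align*}
For $Q\in\cC$ and $g\in\R$, let
\[
\cF_g(Q)=E_Q[V(Y_1)]-g\,m_Q-I^\ann(Q),
\]
which is finite by Lemma~\ref{lem:Q}. The term $E_Q[V(Y_1)]$ is written $\bb\Phi(Q)+\Phi_{\hb,\hh}(Q)$ in \cite{dHOp}. The variational formulas are
\begin{equation}\label{Sdef}
S^\que(\hb,\hh,\bb;g)=\sup_{Q\in\cC\cap\cR}\cF_g(Q),\qquad
S^\ann(\hb,\hh,\bb;g)=\sup_{Q\in\cC}\cF_g(Q).
\end{equation}
When the parameters are fixed we abbreviate these by $S^\que(g)$ and $S^\ann(g)$. Neither depends on $\bh$.

The following is the main theorem of \cite{dHOp}: Theorem 1.1 there, with the formulas and properties supplied by Theorems 3.1(i),(iii) and 3.2. The case $\hb>0$, $\hh=0$, which is left out of the quenched statement in \cite{dHOp}, is included.

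\begin{theorem}\label{thm:main}
Let $\hb,\hh,\bb\ge0$ and $\bh\in\R$.

\smallskip\noindent
{\rm(i)} For $\bullet\in\{\que,\ann\}$, the function $g\mapsto S^\bullet(g)$ is lower semi-continuous, convex and non-increasing, and
\[
g^\bullet(\hb,\hh,\bb,\bh)=\inf\{g\in\R\colon S^\bullet(\hb,\hh,\bb;g)-\bh<0\}.
\]
{\rm(ii)} The critical curves are given by
\begin{align*}
h_c^\que(\hb,\bb,\bh)&=\inf\{\hh>0\colon S^\que(\hb,\hh,\bb;0)-\bh\le0\},\\
h_c^\ann(\hb,\bb,\bh)&=\inf\{\hh\ge0\colon S^\ann(\hb,\hh,\bb;0)-\bh\le0\}.
\end{align*}
{\rm(iii)} $S^\que$ is infinite on $(-\infty,0)$, and is finite, continuous and strictly decreasing on $(0,\infty)$. With $g_0=0\vee[\hat M(2\hb)-2\hb\hh]$, $S^\ann$ is infinite on $(-\infty,g_0)$, and is finite, continuous and strictly decreasing on $[g_0,\infty)$.
\end{theorem}

Our second result concerns the alternative formula at $g=0$ in \cite[Theorem 3.1(ii)]{dHOp}, in which the constraint $Q\in\cR$ is traded for a penalty. For $Q\in\cC$, let
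\[
\Psi_Q=\frac1{m_Q}E_Q\Big[\sum_{k=0}^{\tau_1-1}\delta_{\theta^kX}\Big],\qquad
I^\que(Q)=I^\ann(Q)+(\alpha-1)\,m_Q\,H(\Psi_Q\mid\nu^{\otimes\N}).
\]
Here $H$ is specific relative entropy per letter, and $I^\que=I^\ann$ when $\alpha=1$. Put
\[
S_*^\que(\hb,\hh,\bb)=\sup_{Q\in\cC}\big\{E_Q[V(Y_1)]-I^\que(Q)\big\},
\]
and consider the condition
\begin{equation}\label{dense}
\sum_{n\in\N}\rho(n)^s=\infty\qquad\forall\,s\in(0,1/\alpha).
\end{equation}

\begin{theorem}\label{thm:alt}
{\rm(i)} If \eqref{dense} holds, then $S^\que(\hb,\hh,\bb;0)=S_*^\que(\hb,\hh,\bb)$ for all $\hb,\hh,\bb\ge0$.

\smallskip\noindent
{\rm(ii)} If \eqref{dense} fails, then for all $\hb>0$ and $\bb\ge0$ there is an interval of values $\hh>0$ for which $S^\que(\hb,\hh,\bb;0)<\infty$ and $S_*^\que(\hb,\hh,\bb)=\infty$.
\end{theorem}

\subsection{Discussion}

{\bf 1.} Formulas of this type were found by Cheliotis and den Hollander \cite{ChdH} for the pinning model, and by Bolthausen, den Hollander and Opoku \cite{BodHOp} for the copolymer model. These papers and \cite{dHOp} start from the quenched large deviation principle (LDP) of Birkner \cite{Bi08} and Birkner, Greven and den Hollander \cite{BGdH,BGdH23}, whose proof is long. Because $V$ is unbounded, Varadhan's lemma does not apply directly, and \cite[Appendices A--B]{dHOp} needs truncations, H\"older estimates and, at $g=0$, a discretization of the alphabet. We know of no earlier proof that avoids the LDP.

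\step{2.} We prove instead the equivalence
\begin{equation}\label{dual}
S^\bullet(g)\le\bh\quad\Longleftrightarrow\quad g^\bullet\le g,\qquad g,\bh\in\R,
\end{equation}
by comparing $\cF_g$ with partition sums of finite length. The value $g=0$ then needs no separate treatment, and laws with $m_Q=\infty$ never appear. Two observations drive the proof.
\begin{itemize}
\item If $Q\in\cC\cap\cR$, then the law of $X$ under $Q$ is bounded by $m_Q\P$. Hence moment bounds on partition sums carry over from $\P$ to $Q$, whether or not $Q$ is ergodic.
\item If blocks of $n$ letters are drawn from $\P$ and each block is cut into $N$ words according to its own Gibbs measure, then the letters remain i.i.d. Hence the constraint $Q\in\cR$ holds automatically.
\end{itemize}

\step{3.} The individual tools are not new. Pairing the entropy inequality with a periodic product of finite-volume Gibbs measures is the classical way to prove a variational principle in statistical mechanics (see Georgii \cite[Chapter 15]{Ge}). Principles with a prescribed marginal for the environment go back to Ledrappier and Walters \cite{LeWa}, and entropy formulas for walks with bounded steps in a random potential are in Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY}. Concentration of restricted partition sums was used for copolymers by Giacomin and Toninelli \cite{GiTo05}, and Lemma~\ref{lem:conc} is a standard martingale estimate (see Liu and Watbled \cite{LiWa}). The fractional moment bound \eqref{KB} is that of Toninelli \cite{To08}, and is also used in \cite{BodHOp,dHOp}. Lemma~\ref{lem:rare} adapts the rare stretch strategy of Bodineau and Giacomin \cite{BoGi} and Giacomin and Toninelli \cite{GiTo06}; its closest predecessor is Caravenna and den Hollander \cite[Lemma 2.1]{CadH}.

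\step{4.} Condition \eqref{dense} follows from \eqref{tail} whenever the support of $\rho$ contains an infinite arithmetic progression, as it does in all the usual examples. In \cite[Theorem 3.1(ii)]{dHOp} the identity of Theorem~\ref{thm:alt}(i) is stated under \eqref{tail} and the assumption $\lim_{m\to\infty}m^{-1}\log\sum_{n>m}\rho(n)=0$. The law on the powers of $2$ with $\rho(2^k)\propto2^{-\alpha k}$ meets both requirements but violates \eqref{dense}. By Theorem~\ref{thm:alt}(ii), that statement therefore needs \eqref{dense} as an additional hypothesis. Theorem~\ref{thm:main} is not affected. We do not revisit the corollaries drawn in \cite{dHOp}.

\subsection{Outline}

Section~\ref{S2} collects elementary facts on partition sums and entropy. Theorem~\ref{thm:main} is proved in Section~\ref{S3}. Section~\ref{S4}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:alt}.

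\section{Partition sums, entropy and concentration}\label{S2}

The parameters are fixed from now on. We write $|x|=|\hat x|+|\bar x|$ for $x\in E$. The symbol $C$ stands for positive constants that depend only on $\rho$, $\nu$ and the parameters.

\subsection{Partition sums}

Let $\omega_{(a,b]}=(\omega_{a+1},\dots,\omega_b)$, and define
\begin{equation}\label{Wdef}
W_{n,N}=\sum_{0=k_0<k_1<\dots<k_N=n}\ \prod_{i=1}^N\rho(k_i-k_{i-1})\,e^{V(\omega_{(k_{i-1},k_i]})-\bh},\qquad W_n=\sum_{N=1}^nW_{n,N},
\end{equation}
and $W_0=1$. Summing over the signs of the excursions in \eqref{Zdef} gives the same expression as for $W_n$, except that each word collects the charge of its last letter instead of its first. Thus $Z_n(\omega_1,\dots,\omega_n)=W_n(\omega_n,\dots,\omega_1)$, and so $Z_n$ and $W_n$ \emph{have the same law}.

We write $W_n(X)$ for $W_n$ evaluated at the letters $X_1,\dots,X_n$. Call $(n,N)$ \emph{admissible} when $\rho^{*N}(n)>0$; otherwise $W_{n,N}=0$. Keeping only the terms with a cut at $n$, we get
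\begin{equation}\label{super}
W_{n+m}(\omega)\ge W_n(\omega)\,W_m(\theta^n\omega).
\end{equation}
Abbreviate $U_N=\sum_{i=1}^N[V(Y_i)-\bh]$. Splitting according to the word lengths, we have, for measurable $G\colon E^n\to[0,\infty)$,
\begin{equation}\label{ident}
\int1_{\{T_N=n\}}\,e^{U_N}\,G(X_1,\dots,X_n)\,dq^{\otimes N}=\E\big[W_{n,N}\,G(\omega_1,\dots,\omega_n)\big].
\end{equation}

The function $u\mapsto\log(\frac12+\frac12e^u)$ is $1$-Lipschitz, vanishes at $0$ and exceeds $-\log2$. Therefore $V$ is $C$-Lipschitz in each letter, and
\begin{equation}\label{Vbd}
V(y)\ge\bb\bar x_1-\log2,\qquad |V(y)|+|\bh|\le C\sum_{k=1}^{\tau(y)}(1+|x_k|).
\end{equation}
By \eqref{tail}, $\rho(\ell)\ge e^{-C\ell}$ on the support of $\rho$. Hence the total $\rho$-weight of the terms in $W_n$, $n\in\Lambda$, or in $W_{n,N}$, $(n,N)$ admissible, lies in $[e^{-Cn},1]$. It follows that $\xi=\log W_n$ and $\xi=\log W_{n,N}$ satisfy
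\begin{equation}\label{lip}
|\xi(\omega)|\le C\sum_{k=1}^n(1+|\omega_k|),\qquad|\xi(\omega)-\xi(\omega')|\le C\sum_{k=1}^n|\omega_k-\omega_k'|.
\end{equation}

\subsection{Entropy}

We use the following textbook facts (see \cite[Chapter 15]{Ge} and \cite[Chapter 6]{DeZe}). Relative entropy is convex, is additive over products, and does not increase under projections. The specific relative entropy of a stationary law with respect to a product law is the supremum of its finite-volume approximations; in particular,
\begin{equation}\label{sup}
h(Q_N\mid q^{\otimes N})\le N I^\ann(Q).
\end{equation}
Finally, for probability measures $\mu,\lambda$ and measurable $f$ with $\int f^-\,d\mu<\infty$, the \emph{entropy inequality} reads
\begin{equation}\label{ent}
\int f\,d\mu\le h(\mu\mid\lambda)+\log\int e^f\,d\lambda.
\end{equation}

The first claim in part (iii) below is one half of \cite[Lemma 2]{Bi08}. We include its short proof.

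\begin{lemma}\label{lem:Q}
Let $Q\in\cC$ and $N\in\N$, and let $G\ge0$ be measurable on $E^\N$.

\smallskip\noindent
{\rm(i)} $V(Y_1)$ and $\log W_{T_N}(X)$ are $Q$-integrable.

\smallskip\noindent
{\rm(ii)} $\Psi_Q$ is $\theta$-invariant, and $E_Q\big[\sum_{k=0}^{T_N-1}G(\theta^kX)\big]=Nm_Q\int G\,d\Psi_Q$.

\smallskip\noindent
{\rm(iii)} If $Q\in\cR$, then $\Psi_Q=\nu^{\otimes\N}$ and $E_Q[G(X)]\le m_Q\,\E[G(\omega)]$.
\end{lemma}

\begin{proof}
(i) Put $c=\log\E[e^{|\omega_1|}]$ and $f(y)=\sum_{k\le\tau(y)}(|x_k|-c)$. Then $\int e^f\,dq=1$, so \eqref{sup}--\eqref{ent} give $E_Q[\sum_{k\le\tau_1}|X_k|]\le I^\ann(Q)+cm_Q<\infty$. Moreover, $T_N\in\Lambda$ $Q$-a.s.\ because $Q_1\ll q$. Now use \eqref{Vbd}--\eqref{lip} and the stationarity of $Q$.

(ii) Both claims hold because, for every $i$, the pair $(\tau_{i+1},\theta^{T_i}X)$ has the same law as $(\tau_1,X)$.

(iii) The set of letter sequences whose empirical measures converge to $\nu^{\otimes\N}$ is $\theta$-invariant, so it has $\Psi_Q$-measure $1$. For bounded continuous $f$, (ii) and bounded convergence give
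\[
\int f\,d\Psi_Q=\int\frac1n\sum_{k=0}^{n-1}f\circ\theta^k\,d\Psi_Q\longrightarrow\int f\,d\nu^{\otimes\N}.
\]
For the inequality, take $N=1$ in (ii) and keep only the term $k=0$.
\end{proof}

\subsection{Concentration}\label{S2.3}

\begin{lemma}\label{lem:conc}
If $\xi$ is a function of $\omega_1,\dots,\omega_n$ satisfying \eqref{lip}, then $\E[e^{t(\xi-\E\xi)}]\le e^{Ct^2n}$ for all $|t|\le1$.
\end{lemma}

\begin{proof}
Let $D_k=\E[\xi\mid\omega_{(0,k]}]-\E[\xi\mid\omega_{(0,k-1]}]$. By \eqref{lip}, $|D_k|\le\zeta_k:=C(|\omega_k|+\E|\omega_1|)$. Since $e^u\le1+u+u^2e^{|u|}$ and $D_k$ is conditionally centered,
\[
\E\big[e^{tD_k}\mid\omega_{(0,k-1]}\big]\le1+t^2\,\E\big[\zeta_1^2e^{\zeta_1}\big],
\]
and the last expectation is finite by \eqref{mgf}. Apply this for $k=n,\dots,1$.
\end{proof}

\begin{lemma}\label{lem:fe}
The limits in \eqref{gdef} exist, $0\le g^\que\le g^\ann<\infty$, and $\frac1n\log W_n\to g^\que$ $\P$-a.s.\ along $\Lambda$. Moreover,
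\begin{align}
g^\que&=\sup_{(n,N)\ {\rm admissible}}\frac1n\,\E[\log W_{n,N}],\label{gsup}\\
\E[W_n^t]&\le n\,e^{t(g^\que+Ct)n},\qquad n\in\N,\ t\in(0,1].\label{mom}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{super}, both $\E[\log W_n]$ and $\log\E[W_n]$ are superadditive on $\Lambda$, and by \eqref{lip} they are $O(n)$. After division by $n$, each therefore converges to its finite supremum. Lemma~\ref{lem:conc} and Markov's inequality show that $\P(|\log W_n-\E\log W_n|\ge\epsilon n)$ is summable for every $\epsilon>0$, and the same holds for $Z_n$, which has the same law. By the Borel--Cantelli lemma, $\frac1n\log W_n$ and $\frac1n\log Z_n$ converge a.s.\ to $g^\que=\sup_{n\in\Lambda}\frac1n\E[\log W_n]$. Jensen's inequality gives $g^\que\le g^\ann$.

Let $\gamma$ be the supremum in \eqref{gsup}, so that $\gamma\le g^\que$. By \eqref{Vbd}, $\E[\log W_{n,1}]\ge\log\rho(n)-\log2-\bh$, and so $\gamma\ge0$ by \eqref{tail}. Jensen's inequality, the subadditivity of $u\mapsto u^t$ and Lemma~\ref{lem:conc} give
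\[
e^{t\,\E[\log W_n]}\le\E[W_n^t]\le\sum_{N=1}^n\E[W_{n,N}^t]\le n\,e^{t(\gamma+Ct)n}.
\]
Letting $n\to\infty$ followed by $t\downarrow0$, we get $g^\que\le\gamma$. This proves \eqref{gsup} and \eqref{mom}.
\end{proof}

\section{Variational formulas for excess free energies}\label{S3}

We prove \eqref{dual} for the quenched model in Section~\ref{S3.1} and for the annealed model in Section~\ref{S3.2}. Theorem~\ref{thm:main} is deduced in Section~\ref{S3.3}.

Both functions in \eqref{Sdef} are suprema of affine functions of $g$ with slopes $-m_Q\le-1$. They are therefore lower semi-continuous and convex, and
\begin{equation}\label{slope}
S^\bullet(g')\le S^\bullet(g)-(g'-g),\qquad g'>g.
\end{equation}
By lower semi-continuity, \eqref{dual} follows once we show that $S^\bullet(g)\le\bh$ for $g>g^\bullet$ and $S^\bullet(g)>\bh$ for $g<g^\bullet$. Our tool is the series
\[
K(g,t)=\sum_{n\in\Lambda}\E\big[(e^{-gn}W_n)^t\big],\qquad g\in\R,\ t\in(0,1].
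\]

\subsection{Quenched excess free energy}\label{S3.1}

\begin{lemma}\label{lem:up}
For all $Q\in\cC$, $N\in\N$, $g\in\R$ and $t\in(0,1]$,
\[
N\,[\cF_g(Q)-\bh]\le(1-t)\,E_Q\big[\log W_{T_N}(X)-gT_N\big]+\log K(g,t).
\]
\end{lemma}

\begin{proof}
The function $f=U_N-gT_N-(1-t)[\log W_{T_N}(X)-gT_N]$ depends only on the first $N$ words, and is $Q$-integrable by Lemma~\ref{lem:Q}(i). By \eqref{ident} and $W_{n,N}\le W_n$,
\[
\int e^f\,dq^{\otimes N}=\sum_{n\in\Lambda}\E\big[e^{-gn}W_{n,N}\,(e^{-gn}W_n)^{t-1}\big]\le K(g,t).
\]
Apply \eqref{ent} with $\mu=Q_N$ and $\lambda=q^{\otimes N}$, and use \eqref{sup}.
\end{proof}

\begin{proposition}\label{prop:que}
The equivalence \eqref{dual} holds for $\bullet=\que$. Moreover, $S^\que(g)$ is finite for $g>0$.
\end{proposition}

\begin{proof}
There are three steps.

\step{1. Upper bound.} We claim that
\begin{equation}\label{KS}
K(g,t)<\infty\text{ for some }t\in(0,1]\quad\Longrightarrow\quad S^\que(g)\le\bh.
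\end{equation}
Indeed, for $Q\in\cC\cap\cR$, Jensen's inequality and Lemma~\ref{lem:Q}(iii) give
\[
t\,E_Q\big[\log W_{T_N}(X)-gT_N\big]\le\log E_Q\Big[\sum_{n\in\Lambda}\big(e^{-gn}W_n(X)\big)^t\Big]\le\log\big[m_QK(g,t)\big].
\]
So the right-hand side in Lemma~\ref{lem:up} is bounded above uniformly in $N$, which forces $\cF_g(Q)\le\bh$. This proves \eqref{KS}. If $g>g^\que$, then $K(g,t)<\infty$ for small $t$ by \eqref{mom}, and hence $S^\que(g)\le\bh$.

\step{2. Lower bound.} Let $g<g^\que$. By \eqref{gsup} there is an admissible pair $(n,N)$ with $\E[\log W_{n,N}]>gn$. Define a measure $\Gamma$ on $N$-tuples of words by
\[
\frac{d\Gamma}{dq^{\otimes N}}=1_{\{T_N=n\}}\,\frac{e^{U_N}}{W_{n,N}(X)}.
\]
By \eqref{ident}, $\Gamma$ is a probability measure under which $(X_1,\dots,X_n)$ has law $\nu^{\otimes n}$. Consequently
\begin{equation}\label{hGamma}
h(\Gamma\mid q^{\otimes N})=E_\Gamma[U_N]-\E[\log W_{n,N}],
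\end{equation}
where both terms are finite by \eqref{Vbd}--\eqref{lip}. Place independent $N$-tuples with law $\Gamma$ one after the other, and randomize the origin:
\[
Q=\frac1N\sum_{i=0}^{N-1}\Gamma^{\otimes\N}\circ\widetilde\theta^{\,-i}.
\]
This law is $\widetilde\theta$-invariant, with $Nm_Q=n$ and $N(E_Q[V(Y_1)]-\bh)=E_\Gamma[U_N]$. Under $\Gamma^{\otimes\N}$ the sequence $X$ has law $\nu^{\otimes\N}$, and deleting $i$ words deletes only finitely many letters. Thus $Q\in\cR$ by the ergodic theorem. Any $r$ consecutive words meet at most $r/N+2$ of the $N$-tuples, so convexity, projection and additivity give
\[
h(Q_r\mid q^{\otimes r})\le(r/N+2)\,h(\Gamma\mid q^{\otimes N}).
\]
Hence $NI^\ann(Q)\le h(\Gamma\mid q^{\otimes N})$ and $Q\in\cC$. Combining this with \eqref{hGamma}, we arrive at
\[
N\,[\cF_g(Q)-\bh]\ge\E[\log W_{n,N}]-gn>0.
\]
So $S^\que(g)>\bh$, and \eqref{dual} is proved.

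\step{3. Finiteness.} Step 2 shows that $\cC\cap\cR\ne\emptyset$, so $S^\que>-\infty$. Let
\[
B(g,t)=\sum_{\ell\in\N}\rho(\ell)^t\,e^{-tg\ell}\,\E\big[e^{tV(\omega_{(0,\ell]})}\big],
\]
which does not depend on $\bh$. By \eqref{Wdef}, the subadditivity of $u\mapsto u^t$ and the independence of disjoint words,
\begin{equation}\label{KB}
K(g,t)\le\sum_{N\in\N}\big[e^{-t\bh}B(g,t)\big]^N,\qquad\text{with equality when }t=1.
\end{equation}
If $B(g,t)<\infty$, then $K(g,t)<\infty$ for large $\bh$, and so $S^\que(g)<\infty$ by \eqref{KS}. Now, by \eqref{Vdef},
\begin{equation}\label{Bbd}
B(g,t)\le e^{\bar M(-t\bb)}\sum_{\ell\in\N}\rho(\ell)^t\,e^{-tg\ell}\Big(1+e^{\ell[\hat M(2t\hb)-2t\hb\hh]}\Big).
\end{equation}
Since $\hat M(2t\hb)=o(t)$ as $t\downarrow0$, for every $g>0$ this is finite when $t$ is small.
\end{proof}

\subsection{Annealed excess free energy}\label{S3.2}

Let $\cN(g)=\sum_{\ell\in\N}\rho(\ell)e^{-g\ell}$. The computation below is essentially the one in \cite[Section 3.2]{dHOp}.

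\begin{proposition}\label{prop:ann}
The equivalence \eqref{dual} holds for $\bullet=\ann$. Moreover, for all $g\in\R$,
\begin{equation}\label{Sann}
S^\ann(g)=\bar M(-\bb)+\log\Big[\tfrac12\cN(g)+\tfrac12\cN\big(g-[\hat M(2\hb)-2\hb\hh]\big)\Big].
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side of \eqref{Sann} equals $\log\int e^{V-g\tau}\,dq=\log B(g,1)$. It bounds $\cF_g(Q)$ from above for every $Q\in\cC$, by \eqref{ent} and \eqref{sup} with $N=1$. Conversely, for large $L$ put
\[
B_L=\int1_{\{\tau\le L\}}e^{V-g\tau}\,dq\in(0,\infty),\qquad dq_L=B_L^{-1}1_{\{\tau\le L\}}e^{V-g\tau}\,dq.
\]
Then $q_L^{\otimes\N}\in\cC$ and $\cF_g(q_L^{\otimes\N})=\log B_L$, which increases to $\log B(g,1)$. This proves \eqref{Sann}.

By \eqref{KB} with $t=1$, the series $\sum_ne^{-gn}\E[W_n]$ converges if and only if $S^\ann(g)<\bh$. Hence $S^\ann(g)<\bh$ for $g>g^\ann$, and $S^\ann(g)\ge\bh$ for $g<g^\ann$. The latter inequality is strict by \eqref{slope}.
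\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{S3.3}

\begin{proof}
(i) The three properties of $S^\bullet$ were noted at the start of this section. By \eqref{dual} and \eqref{slope}, the set $\{g\colon S^\bullet(g)<\bh\}$ contains $(g^\bullet,\infty)$ and is contained in $[g^\bullet,\infty)$.

(ii) Since $g^\bullet\ge0$, \eqref{dual} with $g=0$ says that $g^\bullet=0$ if and only if $S^\bullet(0)\le\bh$. Insert this into \eqref{hcdef}. Because $g^\que$ is non-increasing in $\hh$, omitting the value $\hh=0$ does not change the infimum.

(iii) If $g<0$, then $g<g^\que$ for every $\bh$, so $S^\que(g)=\infty$ by \eqref{dual}. On $(0,\infty)$ the function $S^\que$ is finite and convex, hence continuous, and it is strictly decreasing by \eqref{slope}. The annealed statement follows from \eqref{Sann}, because $\cN$ is infinite on $(-\infty,0)$ by \eqref{tail}, and is finite, continuous and strictly decreasing on $[0,\infty)$.
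\end{proof}

\section{Key lemmas and proof of Theorem~\ref{thm:alt}}\label{S4}

We apply Lemma~\ref{lem:up} once more, now with $t=1/\alpha$. The two lemmas below control the two terms on its right-hand side. They are used in Section~\ref{S4.1} and proved in Section~\ref{S4.2}.

\begin{lemma}\label{lem:rare}
If \eqref{dense} holds and $g^\que=0$, then $\E[W_n^{1/\alpha}]\le1$ for all $n\in\N$.
\end{lemma}

\begin{lemma}\label{lem:count}
Let $t\in(0,1]$, and suppose that $\E[W_n^t]\le1$ for all $n\in\N$. Then
\[
t\,E_Q[\log W_{T_N}(X)]\le Nm_Q\,H(\Psi_Q\mid\nu^{\otimes\N})\qquad\forall\,Q\in\cC,\ N\in\N.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:alt}}\label{S4.1}

\begin{proof}
(i) By Lemma~\ref{lem:Q}(iii), $I^\que=I^\ann$ on $\cC\cap\cR$, so $S_*^\que\ge S^\que(0)$. For the reverse inequality we may assume that $S^\que(0)<\infty$. Choose $\bh=S^\que(0)$, so that $g^\que=0$ by \eqref{dual}. Take $t=1/\alpha$ and $g>0$. Then $K(g,t)<\infty$ by Lemma~\ref{lem:rare}. Since $(1-t)/t=\alpha-1$, Lemmas~\ref{lem:up} and~\ref{lem:count} give, for every $Q\in\cC$,
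\[
\cF_g(Q)-\bh\le(\alpha-1)\,m_Q\,H(\Psi_Q\mid\nu^{\otimes\N})+\frac1N\log K(g,t),
\]
where the first term on the right is absent when $\alpha=1$. Let $N\to\infty$ followed by $g\downarrow0$, to get $E_Q[V(Y_1)]-I^\que(Q)\le\bh=S^\que(0)$.

\medskip\noindent
(ii) Pick $s\in(0,1/\alpha)$ with $\sum_n\rho(n)^s<\infty$, and put $\lambda=2\hb/\alpha$. The function $u\mapsto\hat M(u)/u$ is positive and strictly increasing on $(0,\infty)$, so there is an interval of values $\hh>0$ with
\[
\frac{\hat M(2s\hb)}{2s\hb}\le\hh<\frac{\hat M(\lambda)}{\lambda}.
\]
By the first inequality and \eqref{Bbd}, $B(0,s)<\infty$. Hence $S^\que(0)<\infty$, as in Step 3 of the proof of Proposition~\ref{prop:que}.

To bound $S_*^\que$ from below we use the trial laws of \cite[Lemma 5.2]{dHOp}. Let $\nu_\lambda(dx)=e^{-\lambda\hat x-\hat M(\lambda)}\nu(dx)$ and $a=\int\hat x\,\nu_\lambda(dx)$. For $L$ in the support of $\rho$, let $Q$ be the law of i.i.d.\ words of length $L$ with i.i.d.\ letters drawn from $\nu_\lambda$. Then $Q\in\cC$, $\Psi_Q=\nu_\lambda^{\otimes\N}$, and
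\[
I^\que(Q)=-\log\rho(L)+\alpha L\,[-\lambda a-\hat M(\lambda)],\qquad E_Q[V(Y_1)]\ge-\log2-2\hb L(a+\hh).
\]
Therefore $S_*^\que\ge\log[\frac12\rho(L)]+L[\alpha\hat M(\lambda)-2\hb\hh]$. The coefficient of $L$ is positive by the choice of $\hh$, so this tends to infinity with $L$ by \eqref{tail}.
\end{proof}

\subsection{Proof of Lemmas~\ref{lem:rare}--\ref{lem:count}}\label{S4.2}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Steps 1 and 2 prove the tail bound
\begin{equation}\label{tailW}
\P(W_n\ge z)\le z^{-1/\alpha},\qquad n\in\N,\ z>1,
\end{equation}
and Step 3 turns it into the claim.

\step{1.} Suppose that \eqref{tailW} fails. Then $\P(W_n\ge e^a)\ge e^{-b}$ for some $n$ and some $a>\alpha b>0$. By \eqref{super},
\begin{equation}\label{good}
\P(W_{kn}\ge e^{ka})\ge e^{-kb},\qquad k\in\N.
\end{equation}
Choose $u\in(\alpha b,a)$, and then $s<1/\alpha$ and $c$ such that $b<c<su$. The finite sets $A_k=\{\ell\colon\rho(\ell)\ge e^{-ku}\}$ satisfy
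\[
\sum_{k\in\N}|A_k|\,e^{-(k-1)su}\ge\sum_{\ell\in\N}\rho(\ell)^s=\infty.
\]
Hence $|A_k|\ge e^{kc}$ for infinitely many $k$. For such $k$, keep every $kn$-th element of $A_k$. This gives points $\ell_0<\ell_1<\dots<\ell_r$ in $A_k$ that are at least $kn$ apart, with $r+1\ge e^{kc}/(kn)$.

\step{2.} For $0\le j<r$, call the stretch $(\ell_j,\ell_j+kn]$ \emph{good} if $W_{kn}(\theta^{\ell_j}\omega)\ge e^{ka}$. The stretches are disjoint. By \eqref{good}, the probability $p_k$ that at least one of them is good is at least $1-\exp(-re^{-kb})$, which tends to $1$ along our sequence of $k$'s.

Let $\sigma$ be the right endpoint of the first good stretch, and put $\sigma=\ell_r$ if there is none. This is a bounded stopping time for $\omega$. Keep only those terms of $W_\sigma$ whose first word ends at the left endpoint of that stretch, respectively, at $\ell_r$. By \eqref{Vbd},
\[
\log W_\sigma\ge-ku+\bb\bo_1-\log2-\bh+ka\,1_{\{\text{some stretch is good}\}}.
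\]
Thus $\E[\log W_\sigma]\ge k(ap_k-u)-\log2-\bh$, which is positive for some $k$ because $a>u$.

Fix this $k$, and iterate: $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+\sigma(\theta^{\sigma_i}\omega)$. The pieces $\omega_{(\sigma_i,\sigma_{i+1}]}$ are i.i.d. So \eqref{super}, Lemma~\ref{lem:fe} and the strong law of large numbers yield
\[
g^\que=\lim_{i\to\infty}\frac{\log W_{\sigma_i}}{\sigma_i}\ge\frac{\E[\log W_\sigma]}{\E[\sigma]}>0.
\]
This contradiction proves \eqref{tailW}.

\step{3.} Let $0<t<1/\alpha$. Integrating \eqref{tailW} gives $\E[W_n^t]\le(1-\alpha t)^{-1}$ for all $n$. Since $\E[W_n^t]^k\le\E[W_{kn}^t]$ for all $k$ by \eqref{super}, it follows that $\E[W_n^t]\le1$. Let $t\uparrow1/\alpha$ and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $n\in\N$, define
\[
G_n(X)=\max_{0\le a\le b\le n}\log W_{b-a}(\theta^aX)\ge0.
\]
This is a function of the first $n$ letters, and $\E[e^{tG_n(\omega)}]\le(n+1)^2$ by assumption. The entropy inequality gives
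\begin{equation}\label{Gup}
t\int G_n\,d\Psi_Q\le n\,H(\Psi_Q\mid\nu^{\otimes\N})+2\log(n+1).
\end{equation}

We bound the same integral from below by double counting. Group the words into blocks of $N$. The $j$-th block occupies $I_j=(T_{(j-1)N},T_{jN}]$. Let $L_j$ be its length, and put $\xi_j=\log W_{L_j}(\theta^{T_{(j-1)N}}X)$. Under $Q$ the sequence $(L_j,\xi_j)_{j\in\N}$ is stationary, and $\xi_1=\log W_{T_N}(X)$ is integrable. Fix $r>n$. For each $k\ge0$, the indices $j\in(n,r]$ with $I_j\subset(k,k+n]$ are consecutive, so \eqref{super} gives
\[
G_n(\theta^kX)\ge\sum_{j=n+1}^r\xi_j\,1_{\{I_j\subset(k,k+n]\}}.
\]
The inclusion holds if and only if $T_{jN}-n\le k\le T_{(j-1)N}$. For $n<j\le r$ there are $(n+1-L_j)^+$ such integers $k$, all lying in $[0,T_{rN})$. Sum over $0\le k<T_{rN}$, take expectations and use Lemma~\ref{lem:Q}(ii), to obtain
\[
rNm_Q\int G_n\,d\Psi_Q\ge(r-n)\,E_Q\big[\xi_1\,(n+1-L_1)^+\big].
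\]
Divide by $r$ and let $r\to\infty$. Together with \eqref{Gup}, this yields
\[
t\,E_Q\Big[\xi_1\,\frac{(n+1-L_1)^+}{n}\Big]\le Nm_Q\Big[H(\Psi_Q\mid\nu^{\otimes\N})+\frac{2\log(n+1)}n\Big].
\]
The claim follows by dominated convergence as $n\to\infty$.
\end{proof}

\end{document}
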